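\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nash}{\textup{\textsc{Nash}}}
\newcommand{\util}{\textup{\textsc{Util}}}
\newcommand{\unif}{\textup{\textsc{Unif}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\yes}{\checkmark}
\newcommand{\no}{$\times$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Joining Forces: Characterizing the Nash Product Rule\\ for Linear Utilities}
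\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agents with linear utilities contribute to a fund that is divided among public projects. Brandl et al.\ (2022) suggested that the Nash product rule may be the only efficient rule that gives every agent an incentive to contribute, and that these two properties are likely to imply decomposability. We disprove both statements, and then identify axioms that do determine the rule. The central one is reinforcement, which asks that two groups who agree on an outcome keep it when they join forces. Among continuous and convex-valued rules, the Nash product rule is the only one that satisfies reinforcement, efficiency, and fair share. Fair share can be replaced by decomposability if and only if the number of projects is not three. Earlier characterizations in this setting either assume that the rule maximizes an additive welfare function or are confined to approval ballots. Ours cover all von Neumann--Morgenstern preferences over a fixed set of projects, and use neither neutrality nor independence of irrelevant alternatives.
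\end{abstract}

\section{Introduction}

The employees of a company donate to a common fund, and each of them rates the charities that the fund could support. The company has two offices, which at first hold separate votes and happen to settle on the same percentages. If the offices now combine their donations and their ballots, one would expect the percentages to stay as they are. Which ways of dividing the fund meet this expectation, while also being efficient and giving every donor her due?

Dividing a fund among public projects is known as \emph{portioning} or \emph{fair mixing} \citep{bms2005,abm2020}. The same model describes time-sharing and the choice of a lottery. When utilities are linear, the most prominent solution is the \emph{Nash product rule}, which maximizes the product of the agents' utilities, weighted by their contributions. Its outcomes are Lindahl equilibria and lie in the core \citep{fgm2016}. \citet{brandl2022} established two further properties. The rule is \emph{decomposable}, meaning that nobody's money has to go to a project that she finds unacceptable. It is also \emph{contribution incentive-compatible}, meaning that an agent who gives more gains at least as much as if the extra money went to her least-preferred acceptable project.

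It is less clear whether any other rule does equally well. Brandl et al.\ knew of no other rule that is efficient and contribution incentive-compatible for an arbitrary number of projects. They considered it plausible that these two axioms characterize the Nash product rule, and likely that they imply decomposability, but left both questions open. They also described the two characterizations that were available. The first, due to \citet[Prop.~6]{bms2002}, assumes from the outset that the rule maximizes a sum of transformed utilities. The second can be extracted from the work of \citet{gn2014} and applies to approval ballots only. Neither explains why a general rule should treat \emph{intensities} of preference in the way that the Nash product does.

\subsection{Overview of Contributions}

We first answer both questions of Brandl et al.\ in the negative (Section~\ref{sec:incentive}). For every number $m\ge3$ of projects, there is a continuum of rules that are efficient, contribution incentive-compatible, and decomposable. Moreover, the first two of these axioms do not imply the third.

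What the alternative rules lack is \emph{reinforcement}, the requirement from our opening example. Our main result (Theorem~\ref{thm:main}) consists of two characterizations within the class of continuous and convex-valued rules, which we call \emph{regular}. For every $m$, the Nash product rule is the only regular rule that satisfies reinforcement, efficiency, and \emph{fair share}. The last axiom says that agents who share a ballot and provide a fraction $t$ of the fund should get at least a fraction $t$ of the way from their worst outcome to their best one. The same conclusion holds with decomposability in place of fair share, with exactly one exception: it fails for $m=3$. Table~\ref{tab:summary} compares the rules that we discuss.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & \nash & $\nash_\theta$ & \unif & \util\\
\hline\hline
Efficiency & \yes & \yes & \no & \yes\\ \hline
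Fair share & \yes & \yes & \yes & \no\\ \hline
Decomposability & \yes & \yes & \yes & \no\\ \hline
Reinforcement & \yes & \no & \yes & \yes\\ \hline
Regularity & \yes & \yes & \yes & \yes\\ \hline
Contribution incentive-compatibility & \yes & \yes & \yes & \no\\ \hline
\end{tabular}
\caption{The rules of Section~\ref{sec:rules} for $m\ge3$ and $0<\theta<1$. The entries for $\nash_\theta$ are proved in Theorem~\ref{thm:cic} and Remark~\ref{rem:independence}. The other entries are known or immediate.}
\label{tab:summary}
\end{table}

Both characterizations rest on a representation theorem that does not involve efficiency (Section~\ref{sec:representation}). If a regular rule satisfies reinforcement and is fair to agents who care about a single project, then it behaves as if each agent spent her own contribution, in a way that depends only on her ballot and on the overall outcome. We then show that efficiency and fairness leave one way to spend: in proportion to the utility that the agent receives from each project.

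\subsection{Further Related Work}

The result closest to ours is that of \citet{gn2014}, who axiomatized a method for weighting sources of information. As \citet[Sec.~2]{brandl2022} explain, it translates into a characterization of the Nash product rule for approval ballots by conditions that include convexity, continuity, reinforcement, and a core condition. The use of this kind of axioms for the Nash product rule is therefore due to them, and we do not claim the approval case as new. With general utilities, one must in addition exclude rules that distort intensities. Our example for $m=3$ shows that this is a real obstacle, since it agrees with the Nash product rule on all approval instances.

Reinforcement goes back to the characterizations of scoring rules by \citet{smith1973} and \citet{young1975}. It has since been used to characterize maximal lotteries \citep{bbs2016} and proportional approval voting \citep{ls2021}, and \citet{aziz2024} studied variants of it for approval-based portioning. For Leontief utilities, \citet{brandt2024} characterized the Nash product rule by means of group-strategyproofness and a core condition.

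In bargaining theory, the Nash product is usually derived from axioms that vary the feasible set, such as independence of irrelevant alternatives \citep{nash1950} or stability when some agents leave with their payoffs \citep{lensberg1988}. \citet{kn1979} and \citet{sprumont2018} obtained it as a social ordering. We keep the feasible set fixed and do not assume that the rule optimizes anything.

\section{Preliminaries}

This section fixes the notation and defines the rules and axioms.

\subsection{Model}

There are $m\ge2$ projects, indexed by $[m]=\{1,\dots,m\}$. An \emph{outcome} is a point of $\Delta=\{x\in\R^m_{\ge0}:\sum_jx_j=1\}$, and $\Delta^\circ$ is the set of outcomes whose coordinates are all positive. We write $\one$ for the all-ones vector, $\one_A$ for the indicator vector of $A\subseteq[m]$, $e_j$ for $\one_{\{j\}}$, and $y\circ z$ for the coordinate-wise product of two vectors. A vector is \emph{constant} if it is a multiple of $\one$.

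A \emph{ballot} is a vector $u\in[0,1]^m$ with smallest entry $0$ and largest entry $1$. An agent with ballot $u$ has utility $u\cdot x$ for the outcome $x$, and finds project $j$ \emph{acceptable} if $u_j>0$. Every nonconstant vector can be turned into a unique ballot, its \emph{normalization}, by adding a constant vector and multiplying by a positive number. Ballots thus correspond exactly to the von Neumann--Morgenstern preferences over $\Delta$ other than complete indifference.\footnote{In the terminology of \citet{brandl2022}, we consider all agents who have at least one unacceptable project. Their model also admits agents for whom every project is acceptable. Theorem~\ref{thm:cic} and its proof apply to that model as well.} The \emph{opposite} of $u$ is the ballot $\bar u=\one-u$. Ballots of the form $\one_A$ are \emph{approval ballots}, and those of the form $e_j$ are \emph{single-minded}.

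An \emph{instance} $P$ assigns to each ballot $u$ the total contribution $P(u)\in\R_{\ge0}$ of the agents who report it. Its support $\supp P$ must be finite and nonempty, and $|P|=\sum_uP(u)$ is the size of the fund. Alternatively, $P(u)$ can be read as the mass of voters of type $u$ in a large population. Instances can be added and scaled. We write $[u]$ for the instance with a single unit of contribution on $u$, and for $s\in\R^m_{\ge0}$ we let
\[
\sm{s}=\sum_{j\in[m]}s_j[e_j]
\]
be the (possibly empty) group of single-minded agents with contributions $s$.

\begin{definition}[Rule]
A \emph{rule} $F$ maps each instance $P$ to a nonempty set $F(P)\subseteq\Delta$.
\end{definition}

\subsection{Rules}\label{sec:rules}

The \emph{Nash product rule} is given by
\[
\nash(P)=\operatorname*{arg\,max}_{x\in\Delta}\sum_{u\in\supp P}P(u)\log(u\cdot x).
\]
The objective is concave, so the first-order conditions show that $x\in\nash(P)$ if and only if $u\cdot x>0$ for all $u\in\supp P$ and
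\begin{equation}\label{eq:kkt}
\sum_{u\in\supp P}P(u)\,\frac{u_j}{u\cdot x}\le|P|\qquad\text{for all }j\in[m].
\end{equation}
Averaging \eqref{eq:kkt} with weights $x_j$ shows that it is tight whenever $x_j>0$. Hence every $x\in\nash(P)$ satisfies the well-known identity
\begin{equation}\label{eq:spend}
|P|\,x=\sum_{u\in\supp P}P(u)\,\frac{x\circ u}{u\cdot x}
\end{equation}
\citep[see][]{cover1984,brandl2022}. By strict concavity of the logarithm, each ballot in $\supp P$ has the same utility for all outcomes in $\nash(P)$.

We introduce a variant in which single-minded agents have less pull on the money of others. Fix $\theta\in(0,1)$. Given $P$, let $s_j=P(e_j)$ for $j\in[m]$, and obtain $P_\theta$ from $P$ by multiplying these $m$ contributions by $\theta$. We run the Nash product rule on $P_\theta$ and pay the withheld money directly to its intended projects:
\[
\nash_\theta(P)=\left\{\frac{|P_\theta|\,y+(1-\theta)s}{|P|}\;:\;y\in\nash(P_\theta)\right\}.
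\]

Two standard rules serve as points of comparison. The rule \unif{} splits each contribution equally among the agent's favorite projects, and \util{} returns all maximizers of $\sum_uP(u)\,(u\cdot x)$.

\begin{example}\label{ex:rules}
Let $m=3$ and $P=[\one_{\{1,2\}}]+[\one_{\{1,3\}}]+[e_2]+[e_3]$. By \eqref{eq:kkt}, \nash{} divides the four units as $(0,2,2)$. On $P_\theta$ it divides the $2+2\theta$ units as $(2-2\theta,2\theta,2\theta)$. Both divisions are unique, because the utilities of $e_2$ and $e_3$ determine the outcome. Thus $\nash_\theta$ divides the four units as $(2-2\theta,1+\theta,1+\theta)$. The rule \unif{} yields $(1,\frac32,\frac32)$, and \util{} returns all of $\Delta$.
\end{example}

\subsection{Axioms}

We begin with efficiency and its usual description by welfare weights \citep{isermann1974}.

\begin{definition}[Efficiency]
An outcome $x$ is \emph{efficient} for $P$ if no $y\in\Delta$ satisfies $u\cdot y\ge u\cdot x$ for all $u\in\supp P$ with at least one strict inequality. A rule is \emph{efficient} if it only returns efficient outcomes.
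\end{definition}

\begin{proposition}\label{prop:eff}
An outcome $x$ is efficient for $P$ if and only if there are weights $\mu_u>0$ such that the vector $\sum_{u\in\supp P}\mu_uu$ attains its largest entry at every $j$ with $x_j>0$.
\end{proposition}

\begin{proof}
If such weights exist, then $x$ maximizes $\sum_u\mu_u\,(u\cdot y)$ over $y\in\Delta$, so it is efficient. Conversely, an efficient $x$ solves the linear program that maximizes $\sum_{u\in\supp P}u\cdot y$ over $y\in\Delta$ subject to $u\cdot y\ge u\cdot x$ for $u\in\supp P$. Let $\nu_u\ge0$ be optimal dual multipliers for these constraints. Then $x$ maximizes $\sum_u(1+\nu_u)(u\cdot y)$ over $\Delta$, and we can take $\mu_u=1+\nu_u$.
\end{proof}

We use two fairness axioms. The first extends the unanimous fair share condition of \citet{bms2005} from approval ballots to all ballots. The second is taken from \citet{brandl2022}.

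\begin{definition}[Fair share]
A rule $F$ is \emph{fair to} a ballot $u$ if $u\cdot x\ge P(u)/|P|$ for all instances $P$ and all $x\in F(P)$. It satisfies \emph{fair share} if it is fair to every ballot.
\end{definition}

\begin{definition}[Decomposability]
A rule $F$ is \emph{decomposable} if for all $P$ and $x\in F(P)$ we can write $|P|\,x=\sum_uP(u)g_u$, where each $g_u\in\Delta$ is supported on projects acceptable to $u$.
\end{definition}

A decomposable rule is fair to every approval ballot $u$, since $u\cdot g_u=1$ for such a ballot. The next two axioms relate the outcomes of different instances.

\begin{definition}[Reinforcement]
A rule $F$ satisfies \emph{reinforcement} if $F(P+Q)=F(P)\cap F(Q)$ whenever this intersection is nonempty.
\end{definition}

\begin{definition}[Regularity]
A rule $F$ is \emph{continuous} if the following holds for every instance $P$ and every sequence $P^1,P^2,\dots$ of instances supported on a common finite set: if $P^t\to P$, $x^t\in F(P^t)$, and $x^t\to x$, then $x\in F(P)$. It is \emph{regular} if it is continuous and all sets $F(P)$ are convex.
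\end{definition}

Continuity refers only to the contributions. Nothing is assumed about how a rule treats similar ballots.

\begin{remark}
Rules are often defined as selecting one utility for each participating agent and returning all outcomes that realize these utilities \citep[e.g.,][]{abm2020}. For such rules, convexity is automatic, and reinforcement is equivalent to the inclusion $F(P)\cap F(Q)\subseteq F(P+Q)$.
\end{remark}

Our last axiom is again due to \citet{brandl2022}. Let $u_{\min}$ be the smallest positive entry of $u$.

\begin{definition}[Contribution incentive-compatibility]
A rule $F$ is \emph{contribution incentive-compatible} if
\[
(|P|+\epsilon)\,(u\cdot y)\ge|P|\,(u\cdot x)+\epsilon\,u_{\min}
\]
for all instances $P$, ballots $u$, numbers $\epsilon>0$, and outcomes $x\in F(P)$ and $y\in F(P+\epsilon[u])$.\footnote{The corresponding inequality for an initially empty fund holds for every efficient rule.}
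\end{definition}

The main theorem of \citet{brandl2022} states that \nash{} is contribution incentive-compatible, however ties are broken. We rely on this only in Section~\ref{sec:incentive}. The remaining properties of \nash{} are standard, and we include the short proof.

\begin{proposition}\label{prop:nash}
\nash{} is regular, efficient, and decomposable, and it satisfies fair share and reinforcement.
\end{proposition}

\begin{proof}
The objective is concave in $x$, strictly increasing in each utility, and additive in $P$. This gives convexity, efficiency, and reinforcement. Decomposability follows from \eqref{eq:spend}, and fair share follows from \eqref{eq:kkt} for a project $j$ with $u_j=1$. For continuity, let $P^t\to P$ and $x^t\to x$ with $x^t\in\nash(P^t)$. Fair share yields $u\cdot x>0$ for all $u\in\supp P$. Dropping the terms with $u\notin\supp P$ from \eqref{eq:kkt} for $(P^t,x^t)$ and taking limits gives \eqref{eq:kkt} for $(P,x)$.
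\end{proof}

\section{Incentive Properties}\label{sec:incentive}

We now show that efficiency and contribution incentive-compatibility are weaker than Brandl et al.\ expected. Both counterexamples already work with approval ballots.

\begin{theorem}\label{thm:cic}
Efficiency and contribution incentive-compatibility neither characterize \nash{} nor imply decomposability. More precisely:
\begin{enumerate}[label=(\arabic*),topsep=4pt,itemsep=0pt]
\item For each $\theta\in(0,1)$, the rule $\nash_\theta$ is regular, efficient, decomposable, and contribution incentive-compatible, and it satisfies fair share. For every $m\ge3$, there is an approval instance on which these rules and \nash{} all yield different utilities.
\item There are five approval ballots over four projects, and a single-valued rule for the instances supported on them, that is efficient and contribution incentive-compatible but not decomposable.
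\end{enumerate}
\end{theorem}

Fixing the ballots in Claim~2 matches the model of Brandl et al., in which the utility functions are given and only the contributions vary.

\begin{proof}
The two claims use different constructions.\medskip

\noindent\textbf{Claim 1}: Let $x\in\nash_\theta(P)$, so that
\begin{equation}\label{eq:theta}
|P|\,x=|P_\theta|\,y+(1-\theta)s\qquad\text{for some }y\in\nash(P_\theta).
\end{equation}
Fair share and decomposability carry over from \nash{}, because the second summand spends the withheld contribution of each ballot $e_j$ on project $j$. Regularity carries over because $\Delta$ is compact and $x$ is an affine function of $y$ whose coefficients are continuous in $P$.

The instances $P$ and $P_\theta$ have the same support. The outcomes $x$ and $y$ also have the same support, since $s_j>0$ implies $y_j>0$ by fair share. Proposition~\ref{prop:eff} refers only to these supports, so $x$ is efficient for $P$.

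Next, add $\epsilon[u]$ to $P$. If $u$ is not single-minded, then $P_\theta$ grows by $\epsilon[u]$ and $s$ does not change. As \nash{} is contribution incentive-compatible, the utility of $u$ for the right-hand side of \eqref{eq:theta} grows by at least $\epsilon u_{\min}$. If $u=e_j$, then $P_\theta$ grows by $\theta\epsilon[e_j]$. Project $j$ then gains at least $\theta\epsilon$ from the first summand and exactly $(1-\theta)\epsilon$ from the second.

Finally, in Example~\ref{ex:rules}, project $2$ receives $1+\theta$ under $\nash_\theta$ and $2$ under \nash. Further projects that nobody approves receive nothing under either rule, so the example works for all $m\ge3$.\medskip

\noindent\textbf{Claim 2}: The projects are $a,b,c,d$. Agents $1,\dots,5$ contribute $w_1,\dots,w_5\ge0$ and approve the following sets.
\begin{center}
\begin{tabular}{c|ccccc}
agent & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline\hline
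approves & $\{a,b\}$ & $\{a,c\}$ & $\{b\}$ & $\{c\}$ & $\{d\}$
\end{tabular}
\end{center}
The rule distinguishes two cases.

\medskip
\underline{Case 1}: $w_3w_4w_5>0$. Let $t=\min(w_1,w_2)$. Projects $a,b,c,d$ receive the amounts
\[
(\,t,\ \ w_1-t+w_3,\ \ w_2-t+w_4,\ \ w_5+t\,).
\]

\underline{Case 2}: $w_3w_4w_5=0$. Agents $3$, $4$, and $5$ fund their own projects. Agent $1$ funds $b$ if $w_2=0<w_3$, and $a$ otherwise. Agent $2$ funds $c$ if $w_1=0<w_4$, and $a$ otherwise.

\medskip
If all contributions are $1$, then $d$ receives two units although only agent $5$ finds it acceptable. So the rule is not decomposable.

For efficiency, we give weights to the agents with positive contributions and apply Proposition~\ref{prop:eff}. If $w_1,w_2>0$, give weight $2$ to agent $5$ and weight $1$ to the others. Every project then has total weight at most $2$, with equality for each funded project. If $w_2=0$, then within each of the groups $\{1,3\}$, $\{4\}$, and $\{5\}$, let the contributing members share a weight of $1$ equally. Every project has total weight at most $1$. Equality holds for each funded project, because $a$ is now funded only if $w_3=0$. The case $w_1=0$ is symmetric.

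It remains to check incentives. Let $\sigma_i$ be the amount spent on the projects approved by agent $i$, minus $w_i$. We need $\sigma_i$ to be nondecreasing in $w_i$. Changing $w_1$ does not affect which case applies. In Case~1 we have $\sigma_1=w_3$. In Case~2 we have $\sigma_1=w_3$ if $w_1=0<w_4$, and $\sigma_1=w_2+w_3$ otherwise. This settles agent $1$, and agent $2$ is symmetric. For $i\in\{3,4,5\}$, we have $\sigma_i=0$ at $w_i=0$, and $\sigma_i$ is a nonnegative constant on the range $w_i>0$.
\end{proof}

\section{Consistency Properties}\label{sec:representation}

We next determine what reinforcement says about the form of a rule. Throughout this section, $F$ is a regular rule that satisfies reinforcement and is fair to all single-minded ballots. We repeatedly use the fixed-point theorem of \citet{kakutani1941}: a correspondence from a nonempty compact convex subset of $\R^m$ to itself has a fixed point if its graph is closed and its values are nonempty and convex.

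Our first lemma says that single-minded agents who mirror the outcome can be added to an instance and, less obviously, removed from it.

\begin{lemma}\label{lem:basic}
Let $P$ be an instance.
\begin{enumerate}[label=(\alph*),topsep=4pt,itemsep=0pt]
\item $F(\lambda P)=F(P)$ for all $\lambda>0$.
\item If $x\in F(P)$ and $t>0$, then $F(P+\sm{tx})=\{x\}$.
\item If $x\in\Delta^\circ$, $t\ge0$, and $x\in F(P+\sm{tx})$, then $x\in F(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reinforcement gives $F(nQ)=F(Q)$ for every instance $Q$ and positive integer $n$, which proves (a) for rational $\lambda$. By continuity, $F(P)\subseteq F(\lambda P)$ for all $\lambda>0$. Applying this to $\lambda P$ and $1/\lambda$ gives the reverse inclusion.

Every $y\in F(\sm{tx})$ satisfies $y\ge x$ by fairness to single-minded ballots. Hence $F(\sm{tx})=\{x\}$, and (b) follows from reinforcement.

For (c), let $T=t+1$. Part (b) gives $F(P+\sm{Tx})=\{x\}$. For $y\in\Delta$, define
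\[
\tau(y)=\frac{T}{\max_j\,y_j/x_j}.
\]
This function is positive and continuous, and $Tx-\tau(y)y\ge0$. By regularity, Kakutani's theorem applies to the correspondence $y\mapsto F(P+\sm{Tx-\tau(y)y})$ on $\Delta$. Let $y$ be a fixed point. Adding $\sm{\tau(y)y}$ and using (b), we get $y\in F(P+\sm{Tx})$, so $y=x$. Since $\tau(x)=T$, the fixed-point property now reads $x\in F(P)$.
\end{proof}

We can use single-minded agents to measure the effect of any other ballot. For a ballot $u$ and an outcome $x\in\Delta^\circ$, let
\[
G_u(x)=\bigl\{g\in\Delta:\ x\in F([u]+\sm{Mx-g})\text{ for some }M\text{ with }Mx\ge g\bigr\}.
\]
In words, $g\in G_u(x)$ if one unit of $u$ can replace single-minded contributions $g$ without disturbing the outcome $x$. The instance $[u]+\sm{Mx-g}$ has size $M$. By parts (b) and (c) of Lemma~\ref{lem:basic}, if the defining condition holds for one $M$ with $Mx\ge g$, then it holds for all such $M$. Also, $e_j\in G_{e_j}(x)$ for each $j$.

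\begin{theorem}\label{thm:rep}
For every $x\in\Delta^\circ$, the sets $G_u(x)$ have two properties.
\begin{enumerate}[label=(\arabic*),topsep=4pt,itemsep=0pt]
\item Each $G_u(x)$ is nonempty and convex.
\item For every instance $P$, we have $x\in F(P)$ if and only if $|P|\,x=\sum_uP(u)g_u$ for some choice of $g_u\in G_u(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $M$ with $Mx\ge\one$, so that $Mx\ge g$ for all $g\in\Delta$.\medskip

\noindent\textbf{Claim 1}: For $g\in\Delta$, let
\[
\Gamma(g)=\bigl\{g+M(y-x):\ y\in F([u]+\sm{Mx-g})\bigr\}.
\]
Fairness to single-minded ballots gives $My\ge Mx-g$ for each such $y$. So the vectors in $\Gamma(g)$ are nonnegative, and their entries sum to $1$. By regularity and Kakutani's theorem, some $g$ belongs to $\Gamma(g)$. The corresponding $y$ equals $x$, and hence $g\in G_u(x)$.

If $g,g'\in G_u(x)$ and $0<\lambda<1$, then Lemma~\ref{lem:basic}(a) and reinforcement show that $F$ chooses $x$ for
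\[
\lambda\bigl([u]+\sm{Mx-g}\bigr)+(1-\lambda)\bigl([u]+\sm{Mx-g'}\bigr)=[u]+\sm{Mx-\lambda g-(1-\lambda)g'}.
\]
Thus $G_u(x)$ is convex.\medskip

\noindent\textbf{Claim 2}: Suppose that $|P|\,x=\sum_uP(u)g_u$ with $g_u\in G_u(x)$. By Lemma~\ref{lem:basic}(a) and reinforcement, $F$ chooses $x$ for
\[
\sum_uP(u)\bigl([u]+\sm{Mx-g_u}\bigr)=P+\sm{(M-1)|P|\,x}.
\]
Lemma~\ref{lem:basic}(c) then gives $x\in F(P)$.

Conversely, let $x\in F(P)$. The set $K=\{y\in\Delta:(|P|+1)y\ge x\}$ is nonempty, compact, convex, and contained in $\Delta^\circ$. A single value of $M$ can be used in the definition of $G_u(y)$ for all $y\in K$, so $G_u$ has a closed graph on $K$ by continuity of $F$. Together with Claim~1, this lets us apply Kakutani's theorem to the correspondence
\[
y\mapsto\frac{1}{|P|+1}\Bigl(x+\sum_uP(u)\,G_u(y)\Bigr)
\]
from $K$ to itself. A fixed point $y$ satisfies $(|P|+1)y=\sum_jx_je_j+\sum_uP(u)g_u$ with $g_u\in G_u(y)$. Since $e_j\in G_{e_j}(y)$ and this set is convex, the direction that we have already proved gives $y\in F(P+\sm{x})$. By Lemma~\ref{lem:basic}(b) we get $y=x$, and therefore $|P|\,x=\sum_uP(u)g_u$.
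\end{proof}

\section{Characterizations of the Nash Product Rule}\label{sec:char}

In view of \eqref{eq:spend} and Theorem~\ref{thm:rep}, our task is to show that $G_u(x)$ consists of the single vector $x\circ u/(u\cdot x)$.

\begin{theorem}\label{thm:main}
Consider the regular rules that satisfy reinforcement and efficiency.
\begin{enumerate}[label=(\arabic*),topsep=4pt,itemsep=0pt]
\item For every $m\ge2$, \nash{} is the only such rule that satisfies fair share.
\item For $m=2$ and for every $m\ge4$, \nash{} is the only such rule that is decomposable.
\item For $m=3$, there is such a rule that is decomposable and differs from \nash.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nash}, \nash{} has all of the listed properties. We prove the uniqueness statements together, and then construct the exceptional rule.\medskip

\noindent\textbf{Claims 1 and 2}: Let $F$ satisfy the hypotheses of either claim. In both cases $F$ is fair to all approval ballots, so Section~\ref{sec:representation} applies. For Steps~1--5, fix $x\in\Delta^\circ$. Call $h\in\R^m$ a \emph{response} of the ballot $u$ if $x\circ h\in G_u(x)$. Every ballot has a response, every response satisfies $h\ge0$ and $h\cdot x=1$, and $e_j/x_j$ is a response of $e_j$. Efficiency enters only through the following observation.
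\begin{itemize}
\item[$(*)$] Let $h^1,\dots,h^r$ be responses of ballots $u^1,\dots,u^r$, not necessarily distinct. If $\sum_i\lambda_ih^i$ is constant for some $\lambda_1,\dots,\lambda_r>0$, then $\sum_i\mu_iu^i$ is constant for some $\mu_1,\dots,\mu_r>0$.
\end{itemize}
To see this, let $P=\sum_i\lambda_i[u^i]$. Taking the inner product with $x$ shows that $\sum_i\lambda_ih^i=|P|\,\one$, so $\sum_i\lambda_i\,(x\circ h^i)=|P|\,x$. Theorem~\ref{thm:rep} gives $x\in F(P)$, where convexity is used to merge repeated ballots. Since $x$ is efficient and has full support, $(*)$ follows from Proposition~\ref{prop:eff}, after splitting the weight of a repeated ballot among its copies.

Steps~1--3 show that a response is determined by the ballot up to normalization. Step~4 shows that intensities are not distorted when $m\ge4$. Step~5 identifies the responses, and Step~6 recovers the rule from them.\medskip

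\emph{Step 1: Approval ballots.} Let $h$ be a response of a ballot $u$, and let $M=\max_jh_j$. The vector $h+\sum_{j:h_j<M}(M-h_j)e_j$ is constant. By $(*)$, so is $\mu u+\sum_{j:h_j<M}\mu_je_j$ for some positive coefficients. It follows that $h_j=M$ if and only if $u_j=1$.

Since $Mx\ge x\circ h$, the rule chooses $x$ for the instance
\begin{equation}\label{eq:Q}
Q=[u]+\sm{Mx-x\circ h},
\end{equation}
which has size $M$. Hence, if $F$ is fair to $u$, then
\begin{equation}\label{eq:fair}
u\cdot x\ge\frac1{\max_jh_j}.
\end{equation}
For $u=\one_A$ we obtain $1=h\cdot x\ge M\,(\one_A\cdot x)\ge1$, so $h$ vanishes outside $A$. Thus the only response of $\one_A$ is $\one_A/(\one_A\cdot x)$.\medskip

\emph{Step 2: Responses respect rankings.} Say that $z,z'\in\R^m$ are \emph{ordered alike} if $z_j\le z_k\Leftrightarrow z'_j\le z'_k$ for all $j,k$. We strengthen $(*)$ as follows: for any responses $h^i$ of ballots $u^i$ and any $\lambda_i>0$, there are $\mu_i>0$ such that $z=\sum_i\lambda_ih^i$ and $\sum_i\mu_iu^i$ are ordered alike.

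Let $t_1<\dots<t_q$ be the distinct entries of $z$, and put $L_k=\{j:z_j\le t_k\}$ for $k<q$. Then
\[
z+\sum_{k<q}(t_{k+1}-t_k)\one_{L_k}=t_q\one.
\]
By Step~1, each $\one_{L_k}$ is a positive multiple of its own response. So $(*)$ yields $\mu_i,\nu_k>0$ for which $\sum_i\mu_iu^i+\sum_k\nu_k\one_{L_k}$ is constant. The vectors $-\sum_k\nu_k\one_{L_k}$ and $z$ are ordered alike, which proves the assertion. In particular, every ballot is ordered like each of its responses.\medskip

\emph{Step 3: Opposite ballots.} Let $h$ be a response of $u$ and $h'$ a response of $\bar u$. Pick projects $a,c$ with $u_a=1$ and $u_c=0$. By Step~2, $h_a>h_c$ and $h'_a<h'_c$. So there is $\lambda>0$ such that $z=h+\lambda h'$ satisfies $z_a=z_c$. Again by Step~2, $z$ is ordered like $\mu u+\mu'\bar u$ for some $\mu,\mu'>0$. Comparing the entries at $a$ and $c$ gives $\mu=\mu'$. Hence $\mu u+\mu'\bar u$ is constant, and so is $z$.

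The normalizations of $h$ and $h'$ are therefore opposite. As $h$ and $h'$ were arbitrary, all responses of $u$ have the same normalization, which we denote by $\Phi(u)$. The map $\Phi$ from ballots to ballots has these properties:
\[
\Phi(\one_A)=\one_A,\qquad\Phi(\bar u)=\one-\Phi(u),\qquad\Phi(u)\text{ and }u\text{ are ordered alike}.
\]

\emph{Step 4: If $m\ge4$, then $\Phi$ is the identity.} We first prove that for all ballots $v,u^1,\dots,u^r$,
\begin{equation}\label{eq:span}
\Phi(v)\in\spn\bigl(\one,\Phi(u^1),\dots,\Phi(u^r)\bigr)\quad\Longleftrightarrow\quad v\in\spn\bigl(\one,u^1,\dots,u^r\bigr).
\end{equation}
Suppose that $\Phi(v)+\sum_i\gamma_i\Phi(u^i)$ is constant. Drop the terms with $\gamma_i=0$, and rewrite each term with $\gamma_i<0$ using $-\Phi(u^i)=\Phi(\bar u^i)-\one$. This produces a constant combination with positive coefficients. Each $\Phi(w)$ is a positive multiple of a response of $w$ plus a constant vector, so $(*)$ applies and gives the forward implication.

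For the converse, let $W'$ and $W$ be the spans on the left and right of \eqref{eq:span}. Choose a basis of $W'$ consisting of $\one$ and some of the vectors $\Phi(u^i)$. By the forward implication, $\one$ and the corresponding $u^i$ span $W$, so $\dim W\le\dim W'$. Now assume that $v\in W$ but $\Phi(v)\notin W'$. Then there is a set $J$ of $m-\dim W'-1$ projects such that $W'$, $\Phi(v)$, and the vectors $e_j$ for $j\in J$ span $\R^m$. Since $\Phi$ fixes all single-minded ballots, the forward implication shows that every $e_k$ lies in $W+\spn(e_j:j\in J)$. This space has dimension at most $m-1$, a contradiction. So \eqref{eq:span} holds.

The rest of this step is the classical argument behind the fundamental theorem of projective geometry \citep[see][Ch.~II]{artin1957}. We give it in full, because $\Phi$ is not known to be surjective. Extend $\Phi$ to all nonconstant vectors by normalizing them first. For an ordered triple $T=(a,b,c)$ of distinct projects and a vector $z$ with $z_a\ne z_c$, let
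\[
\rho_T(z)=\frac{z_b-z_c}{z_a-z_c}.
\]
As $z$ and $\Phi(z)$ are ordered alike, $\rho_T(\Phi(z))$ is defined and has the same sign as $\rho_T(z)$.

If $\rho_T(z)=\rho_T(z')$, then $z'$ lies in the span of $\one$, $z$, and the vectors $e_j$ with $j\notin\{a,b,c\}$. By \eqref{eq:span}, $\Phi(z')$ agrees on $\{a,b,c\}$ with $\alpha\one+\beta\Phi(z)$ for some $\alpha,\beta$. Here $\beta\ne0$, since $\Phi(z')_a\ne\Phi(z')_c$. So $\rho_T(\Phi(z'))=\rho_T(\Phi(z))$, and there is a function $\psi_T:\R\to\R$ with
\[
\rho_T(\Phi(z))=\psi_T(\rho_T(z)).
\]

Suppose that $T'$ arises from $T$ by replacing one project $j$ with a project $d$ outside $T$. Every value of $\rho_T$ is attained by some $z$ with $z_d=z_j$, and such a vector has $\Phi(z)_d=\Phi(z)_j$. Hence $\psi_{T'}=\psi_T$. Because $m\ge4$, any two ordered triples are connected by such replacements; for instance, two entries are swapped by $(a,b,c)\to(d,b,c)\to(d,a,c)\to(b,a,c)$. Thus all $\psi_T$ equal a single sign-preserving function $\psi$.

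We now derive two functional equations. The identity $\rho_{(c,b,a)}=1-\rho_{(a,b,c)}$ gives the first equation below. For the second, let $s\ne0$ and let $z$ begin with the entries $(1,s,st,0)$. Apply the identity $\rho_{(1,3,4)}=\rho_{(1,2,4)}\,\rho_{(2,3,4)}$ to $\Phi(z)$. Since $\psi(0)=0$ covers the case $s=0$, we obtain
\[
\psi(1-t)=1-\psi(t)\qquad\text{and}\qquad\psi(st)=\psi(s)\psi(t)\qquad\text{for all }s,t\in\R.
\]
For $s\ne0$, it follows that $\psi(s-t)=\psi(s)\bigl(1-\psi(t/s)\bigr)=\psi(s)-\psi(t)$. Every real number is a difference of two nonzero numbers, so exchanging $s$ and $t$ shows that $\psi$ is odd. Therefore $\psi$ is additive. It is increasing because it preserves signs, and $\psi(1)=1$. Hence $\psi$ fixes the rationals, and then all reals.

Finally, let $u$ be a ballot with $u_a=1$ and $u_c=0$. Then $\Phi(u)_a=1$ and $\Phi(u)_c=0$, and for every other project $b$ we get $\Phi(u)_b=\rho_{(a,b,c)}(\Phi(u))=\psi(u_b)=u_b$.\medskip

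\emph{Step 5: The only response of $u$ is $u/(u\cdot x)$.} A response of $u$ has the form $h=\alpha\one+\beta\Phi(u)$ with $\alpha\ge0$ and $\beta>0$. Since $h\cdot x=1$, it suffices to show that $\alpha=0$ and $\Phi(u)=u$.

Suppose first that $F$ satisfies fair share. By \eqref{eq:fair},
\[
u\cdot x\ \ge\ \frac{1}{\alpha+\beta}\ =\ \frac{\alpha+\beta\,(\Phi(u)\cdot x)}{\alpha+\beta}\ \ge\ \Phi(u)\cdot x.
\]
The last inequality is strict if $\alpha>0$, because $\Phi(u)\cdot x<1$. The same argument for $\bar u$ gives $1-u\cdot x\ge1-\Phi(u)\cdot x$. So $\alpha=0$ and $\Phi(u)\cdot x=u\cdot x$. If $m\ge4$, then $\Phi(u)=u$ by Step~4. If $m\le3$, then $u$ and $\Phi(u)$ agree at a best and a worst project, so they differ in at most one entry. The equation $\Phi(u)\cdot x=u\cdot x$ forces that entry to agree as well.

Suppose next that $F$ is decomposable and $m\ne3$. By Step~1, we may assume that $u$ is not an approval ballot. Then $m\ge4$, so $\Phi(u)=u$. In any decomposition of $x$ for the instance $Q$ from \eqref{eq:Q}, the single-minded agents fund their own projects, which leaves $g_u=x\circ h$. This vector must vanish at a project $c$ with $u_c=0$. Hence $\alpha=h_c=0$.\medskip

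\emph{Step 6: $F=\nash$.} We now know that $G_u(x)=\{x\circ u/(u\cdot x)\}$ for all ballots $u$ and all $x\in\Delta^\circ$. By \eqref{eq:spend} and Theorem~\ref{thm:rep},
\begin{equation}\label{eq:interior}
\nash(P)\cap\Delta^\circ\subseteq F(P)\qquad\text{for every instance }P.
\end{equation}
Let $y\in\nash(P)$ be arbitrary, and let $\epsilon>0$. Lemma~\ref{lem:basic}(b), applied to \nash, gives $\nash(P+\sm{\epsilon y})=\{y\}$. For $\delta>0$, pick $y^\delta\in\nash(P+\sm{\epsilon y+\delta\one})$. By fair share $y^\delta\in\Delta^\circ$, so by \eqref{eq:interior} the rule $F$ also chooses $y^\delta$ for this instance. As $\delta\to0$, compactness and the continuity of \nash{} give $y^\delta\to y$. The continuity of $F$ yields $y\in F(P+\sm{\epsilon y})$, and letting $\epsilon\to0$ yields $y\in F(P)$. Thus $\nash(P)\subseteq F(P)$ for all $P$.

Conversely, let $x\in F(P)$. For each $\epsilon>0$, the nonempty set $\nash(P+\sm{\epsilon x})$ is contained in $F(P+\sm{\epsilon x})=\{x\}$. Letting $\epsilon\to0$ gives $x\in\nash(P)$. This proves Claims~1 and~2.\medskip

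\noindent\textbf{Claim 3}: Let $m=3$ and define
\[
\varphi(t)=\frac{t^2}{t^2+(1-t)^2}.
\]
This is an increasing bijection of $[0,1]$ with $\varphi(1-t)=1-\varphi(t)$. Let $\Psi(u)$ be the ballot obtained by applying $\varphi$ to each entry of $u$, and let
\[
F(P)=\nash\Bigl(\sum_uP(u)\,[\Psi(u)]\Bigr).
\]
The rule $F$ inherits regularity and reinforcement from \nash. It is decomposable because $u$ and $\Psi(u)$ have the same acceptable projects. For $0\le t\le\frac12$, the unique \nash{} outcome of $[(1,t,0)]+[e_2]$ gives the share $\frac1{2(1-t)}$ to project $2$. Since $\varphi(\frac13)=\frac15$, for $t=\frac13$ this share is $\frac34$ under \nash{} and $\frac58$ under $F$. So $F\ne\nash$.

It remains to prove efficiency. Call a finite nonempty set of ballots \emph{balanced} if some combination of all its members with positive coefficients is constant. By Proposition~\ref{prop:eff}, an outcome $x$ is efficient for $P$ if and only if $\supp P\cup\{e_j:j\in J\}$ is balanced for some $J\subseteq\{j:x_j=0\}$. As $\Psi(e_j)=e_j$, it suffices to show that a set $S$ is balanced if and only if $\Psi(S)$ is.

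In the plane $\R^3/\spn(\one)$, the ballots form the boundary of a centrally symmetric hexagon whose vertices are the six approval ballots, and $\bar u$ is the point antipodal to $u$. By Stiemke's theorem of the alternative, $S$ is unbalanced if and only if some linear functional on this plane is nonnegative on $S$ and positive somewhere on $S$. Equivalently, $S$ lies in a closed arc of the hexagon with antipodal endpoints and contains a point other than these endpoints. The map $\Psi$ is a homeomorphism of the hexagon that commutes with taking antipodes. So $\Psi$ and its inverse map such arcs to such arcs, and endpoints to endpoints. Hence $S$ is unbalanced exactly when $\Psi(S)$ is.
\end{proof}

\begin{remark}\label{rem:independence}
For $m\ge3$, none of efficiency, fairness, reinforcement, and continuity can be omitted from Claims~1 and~2. The rule \unif{} violates only efficiency, as it funds project $2$ in $[\one_{\{1,2\}}]+[e_1]$. The rule \util{} violates only the two fairness axioms, as it gives nothing to project $2$ in $2[e_1]+[e_2]$. By Theorem~\ref{thm:cic}, $\nash_\theta$ satisfies every axiom other than reinforcement, which it must therefore violate. Selecting the point of $\nash(P)$ with the smallest Euclidean norm preserves every axiom other than continuity. We do not know whether convexity is needed.
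\end{remark}

\begin{remark}
Steps~1--4 use fairness only for approval ballots, and this much fairness also follows from efficiency and contribution incentive-compatibility. So for $m\ge4$, under any regular rule that satisfies these two axioms and reinforcement, each $g\in G_u(x)$ has the form
\[
g=\alpha\,x+(1-\alpha)\,\frac{x\circ u}{u\cdot x}\qquad\text{with }0\le\alpha<1,
\]
where $\alpha=0$ for approval ballots. At an outcome in $\Delta^\circ$, such a rule can depart from \nash{} only by giving less weight to some ballots. It cannot distort their intensities.
\end{remark}

\section{Conclusion}

We have shown that efficiency and contribution incentives neither determine the Nash product rule nor guarantee decomposability. Reinforcement closes the gap. Together with regularity, efficiency, and fair share, it forces the Nash product on the full domain of von Neumann--Morgenstern preferences, and decomposability can take the place of fair share unless there are exactly three projects. In particular, a regular, efficient, and fair rule that improves on the Nash product rule in any respect must violate reinforcement.

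Our fixed-point arguments use real-valued contributions, and it would be interesting to know whether continuity in the ballots can replace them when all agents have equal weight. One could also ask for a complete description of the rules that remain when fairness is required only for single-minded agents. Theorem~\ref{thm:rep} offers a starting point for this. Its proof does not use linearity of the other agents' utilities, so it is also available for ranked ballots and for nonlinear preferences.

\end{document}
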